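\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Corridors in the Fisher-KPP Stefan problem]{The Fisher-KPP Stefan problem with unbounded initial range: spreading of a localized population and the critical codimension of a corridor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Stefan problem for $u_t-\Delta u=u-u^2$ in $\R^N$ when the initial range $\Omega_0$ is unbounded and the initial population is localized. We determine the spreading set for a class of ranges that contains all unbounded convex domains, all circular cones and all cylinders with bounded cross-section. The set depends on the semi-wave speed $c_*$ and on a second speed, carried by the cross-section of $\Omega_0$ at infinity. We bound the difference of the two speeds from both sides by the top of the spectrum of an explicit Schr\"odinger operator, and the bounds are asymptotically sharp for thin cross-sections. As a result, every corridor of codimension one or two accelerates the invasion, however thin it is, while in higher codimension thin corridors leave the speed exactly equal to $c_*$. In wide round corridors the speed is linearly determined.
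\end{abstract}
\maketitle

\section{Introduction}

This paper is about the long-time behavior of the free boundary problem
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=f(u):=u-u^2 & \text{for } x\in\Omega(t),\ t>0,\\
u=0,\quad u_t=\mu|\nabla_xu|^2 & \text{for } x\in\partial\Omega(t),\ t>0,\\
u(0,x)=u_0(x) & \text{for } x\in\Omega(0)=\Omega_0,
\end{cases}
\end{equation}
where $\mu>0$ and $\Omega_0\subset\R^N$, $N\ge2$, is an unbounded domain. The equation $u_t-d\Delta u=au-bu^2$ reduces to this one by scaling. Following Du and Lin \cite{DL}, one thinks of $u$ as the density of an invading species and of $\Omega(t)$ as its range. Solutions are understood in the weak sense of Section 2.

The basic speed of the problem is the unique $c_*\in(0,2)$ for which there is a semi-wave, that is, a solution of
\[
U''+c_*U'+f(U)=0,\ \ U'<0\ \text{ in }(-\infty,0],\quad U(0)=0,\quad U(-\infty)=1,\quad -\mu U'(0)=c_*;
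\]
see \cite{BDK}. We will also need the constants
\[
I:=\int_{-\infty}^0e^{c_*s}U'(s)^2ds,\qquad D:=\frac{I}{I+c_*\mu^{-2}}\in(0,1).
\]
For bounded $\Omega_0$ the theory is essentially complete. A spreading solution fills an approximate ball of radius $c_*t$ \cite{DG,DMW}. The radius has the correction $-(N-1)Dc_*^{-1}\log t$, found by Du, Matsuzawa and Zhou \cite{DMZ}, and Liang and Zhen \cite{LZ} have recently located the free boundary up to $o(1)$. Unbounded ranges were first considered by Ding, Du and Guo \cite{DDG}. With $N[A,R]$ denoting the $R$-neighbourhood of a set $A$, their result is as follows.

\smallskip
\noindent{\bf Theorem A.} {\it Let $\Omega_0$ lie between two axial translates of a circular cone $\Lambda$ that is not a half-space, and let $\liminf_{\dist(x,\partial\Omega_0)\to\infty}u_0(x)>0$. Then, for each $\epsilon>0$ and all large $t$,
$N[\Lambda,(c_*-\epsilon)t]\subset\Omega(t)\subset N[\Lambda,(c_*+\epsilon)t]$.}
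\smallskip

Semi-waves with a conical free boundary were then constructed in \cite{DGWZ}. For the Cauchy problem with unbounded initial support we refer to Hamel and Rossi \cite{HR}.

In Theorem A the population already fills $\Omega_0$, and no speed other than $c_*$ appears. An invader, however, starts in one place. An unbounded range is then a corridor in which it can travel without having to push a free boundary. We ask how fast the invasion proceeds, and how large a corridor must be to have any effect. The equation linearized at $u=0$ does not answer this, since in a thin corridor all its solutions decay.

We assume that $u_0\ge0$ is continuous, $u_0\not\equiv0$, and
\begin{equation}\label{loc}
\sup_{\Omega_0}e^{\kappa|x|}u_0(x)<\infty\quad\text{for every }\kappa>0.
\end{equation}
On the range we make the following assumption.
\begin{itemize}
\item[{\bf(H)}] There are a linear subspace $X$, a closed cone $K\subset X$, $K\neq\{0\}$, and a nonempty open set $\omega\subset X^\perp$ such that
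\begin{itemize}
\item[(a)] $\Omega_0\setminus(\omega+X)$ is bounded, and $\dist(x,K)=o(|x|)$ as $|x|\to\infty$ in $\Omega_0$;
\item[(b)] for a dense set of unit vectors $e\in K$, $\Omega_0-se\to\omega+X$ locally in measure as $s\to+\infty$.
\end{itemize}
\end{itemize}
We call $\omega$ the \emph{cross-section} and $k:=N-\dim X$ the \emph{codimension} of $\Omega_0$. Every unbounded convex domain satisfies (H). Indeed, let $K$ be its recession cone, $X$ the span of $K$ and $\omega$ its projection on $X^\perp$; then $\Omega_0-se$ increases to $\omega+X$ for $e$ in the relative interior of $K$. The domains of Theorem A satisfy (H) with $X=\R^N$. So do cylinders and half-cylinders with bounded cross-section, with $\dim X=1$. Changing $\Omega_0$ in a bounded set does not affect (H).

Put $n=N-1$ and $x=(y,z)\in\R^n\times\R$. For a measurable $V:\R^n\to[0,1]$, let $c(V)$ be the speed at which a localized population travels along the $z$-axis when $\mu$ is replaced by $\mu/(1-V(y))$. The precise definition and the existence of $c(V)$ are in Lemma \ref{speed}. The points where $V=1$ play the role of the initial range. Under (H), choose the $z$-axis in $X$ and set $c_\omega:=c(V)$, where $V$ is the indicator function of $\omega+X$. Then $c_*\le c_\omega\le2$, and $c_\omega=2$ if $k=0$.

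Our first result gives the shape of the invasion. Below, $\lambda_1$ is the bottom of the Dirichlet spectrum of $-\Delta$.

\begin{thm}\label{T1}
Assume {\rm(H)} and \eqref{loc}. If $\lambda_1(\Omega(t))\ge1$ for all $t>0$, then $\|u(t,\cdot)\|_\infty\to0$. Otherwise, and in particular if $\lambda_1(\Omega_0)<1$, the solution spreads with the shape
\[
\W:=\bigcup_{0\le s\le1}\Big(s\,(K\cap\overline B_{c_\omega})+(1-s)\overline B_{c_*}\Big).
\]
That is, for every $\epsilon\in(0,1)$,
\[
\lim_{t\to\infty}\ \sup_{x\in(1-\epsilon)t\W}|u(t,x)-1|=0,\qquad \lim_{t\to\infty}\ \sup_{x\notin(1+\epsilon)t\W}u(t,x)=0,
\]
and for all large $t$,
\[
\Omega_0\cup(1-\epsilon)t\W\subset\Omega(t)\subset N[\Omega_0,\epsilon]\cup(1+\epsilon)t\W.
\]
\end{thm}

For convex $\Omega_0$, the set $\W$ is the convex hull of $\overline B_{c_*}$ and $K\cap\overline B_{c_\omega}$. It is a ball if $c_\omega=c_*$. For a cylinder with $c_\omega>c_*$ it has two conical tips. Everything thus depends on $c_\omega-c_*$, and our main theorem identifies this quantity. Define
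\begin{equation}\label{E}
\E(V):=\sup_{\|\phi\|_{L^2(\R^n)}=1}\Big\{c_*(1-D)\int V\phi^2-\frac{2D^2}{c_*}\int|\nabla\phi|^2\Big\}\ge0,
\end{equation}
the top of the spectrum of $2D^2c_*^{-1}\Delta+c_*(1-D)V$, and let $\|V\|_*:=\sup_y\int_{B_1(y)}V$.

\begin{thm}\label{T2}
Let $V:\R^n\to[0,1]$ be measurable.
\begin{itemize}
\item[(i)] For every $\eta\in(0,1)$ there is $\delta=\delta(\eta,N,\mu)>0$ such that $\|V\|_*\le\delta$ implies
\[
\E\big((1-\eta)V\big)\le c(V)-c_*\le\E\big((1+\eta)V\big).
\]
\item[(ii)] There is $A=A(N,\mu)\geq1$ such that, with no restriction on $V$,
\[
\E(V/A)\le c(V)-c_*\le\E(AV).
\]
\end{itemize}
\end{thm}

There is no additive error in these bounds. They therefore detect exponentially small accelerations, and also the exact absence of one.

\begin{cor}\label{C}
Assume {\rm(H)} with $k\ge1$.
\begin{itemize}
\item[(i)] If $k\le2$, then $c_\omega>c_*$ for every $\omega$. If $\omega=\varepsilon\omega_1$ with $\omega_1$ bounded, then as $\varepsilon\to0$,
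\[
\frac{c_\omega-c_*}{|\omega|^2}\to\frac{c_*^3(1-D)^2}{8D^2}\quad(k=1),\qquad
|\omega|\log(c_\omega-c_*)\to-\frac{8\pi D^2}{c_*^2(1-D)}\quad(k=2).
\]
\item[(ii)] If $k\ge3$, let $\mathcal C(\omega)$ be the supremum of $|F\cap\omega|/\operatorname{cap}F$ over compact $F\subset\R^k$ of positive Newtonian capacity. There are $0<a_1<a_2$, depending only on $N$ and $\mu$, such that $c_\omega=c_*$ if $\mathcal C(\omega)\le a_1$ and $c_\omega>c_*$ if $\mathcal C(\omega)\ge a_2$. In particular $c_\omega=c_*$ whenever $|\omega|$ is small enough.
\end{itemize}
\end{cor}

Thus an arbitrarily thin tube changes the shape of the invasion in $\R^2$ and $\R^3$, but not in $\R^N$ for $N\ge4$. For wide tubes the linearized equation does determine the speed.

\begin{thm}\label{T3}
Let $\dim X=1$ and $\omega=B_r\subset\R^{n}$. There is $r_1=r_1(N,\mu)$ such that $c_\omega=2\sqrt{1-\lambda_1(B_r)}$ for all $r\ge r_1$.
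\end{thm}

\begin{rem}\rm
(i) Formally, a nearly flat front $z=c_*t+\Psi(t,y)$ obeys
\[
\Psi_t=D\Delta\Psi+\tfrac{c_*}2|\nabla\Psi|^2+c_*(1-D)V,
\]
and the Hopf--Cole transformation leads to \eqref{E}. This is only a guide. The actual free boundary contains the walls of the corridor and is far from flat. Our proofs use no regularity of the free boundary.

(ii) We do not obtain a formula for $c_\omega$ at intermediate widths, nor convergence to a traveling wave. Data that decay more slowly than in \eqref{loc} are not treated.
\end{rem}

The closest results on propagation are those of Berestycki, Roquejoffre and Rossi \cite{BRR1,BRR2} on a line of fast diffusion, which also produces a shape with tips; see \cite{BRT} for thick roads. The speeds there come from a linearized system. The Hopf--Cole picture of a line defect is known in the physics of growing interfaces \cite{WT}. Friedli, Ioffe and Velenik \cite{FIV} proved the same dependence on the dimension for a line of defects in subcritical percolation.

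Three known ideas enter the proofs. Subadditivity of arrival times is borrowed from first passage percolation; see \cite{LinZ} for reaction-diffusion equations. The lower bound in Theorem \ref{T2} uses a weight of the kind introduced by Benguria and Depassier \cite{BD}. The upper bound uses the Baiocchi--Duvaut time integral of $u$, applied to \eqref{P} in \cite{DMW}. We prove a comparison principle for this integral which allows a rough medium to be smoothed, in the spirit of partial balayage for the Helmholtz operator \cite{GS}.

Section 2 deals with weak solutions and this comparison principle. Theorem \ref{T1} is proved in Section 3, and the results on $c(V)$ in Section 4. An auxiliary linear problem is solved in the Appendix (Section 5).

\section{Weak solutions}

Put $L=1/\mu$. The weak formulation of \eqref{P} in \cite{DG,DDG} is the enthalpy equation
\begin{equation}\label{H}
h_t=\Delta u+f(u),\qquad u=h^+,\qquad h(0,\cdot)=h_0,
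\end{equation}
with $h_0=u_0$ in $\Omega_0$ and $h_0=-L$ elsewhere, and $\Omega(t)=\{u(t,\cdot)>0\}$. We allow any bounded measurable $h_0\ge-L$. Solutions, subsolutions and supersolutions are bounded and are understood in the sense of distributions. We use the following standard facts.
\begin{itemize}
\item[(F1)] There is a unique solution $h\in C([0,\infty);L^1_{loc})$. It is the limit of uniformly parabolic approximations, and $\nabla u\in L^2_{loc}$. Sub- and supersolutions with ordered data stay ordered. Bounded $L^1_{loc}$ convergence of the data implies $L^1_{loc}$ convergence of the solutions at each time. See \cite{AK} and \cite[Section 2]{DDG}; the reaction term only adds a Gronwall factor to the weighted $L^1$ contraction.
\item[(F2)] For $t\ge t_0>0$, $u$ has a modulus of continuity depending only on $t_0$, $N$ and $\|h\|_\infty$ \cite{CF,DiB}.
\end{itemize}
For $V:\R^N\to[0,1]$ set $h_V:=-L(1-V)$. Suppose that $\bar u>0$ is a classical supersolution behind a smooth moving hypersurface and vanishes on it. Extended by $h_V$, it is a supersolution of \eqref{H} provided that, on the hypersurface,
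\begin{equation}\label{jump}
|\nabla\bar u|\le L(1-V)\times(\text{normal velocity}).
\end{equation}

Every nonpositive function of $x$ is a stationary solution, so $h^-$ is nonincreasing in $t$. Hence $u_t\le\Delta u+u$, and by the strong maximum principle $\Omega(t)$ is nondecreasing and, for \eqref{P}, contains $\Omega_0$ when $t>0$. The function $w(t,x):=\int_0^tu(s,x)ds$ satisfies
\begin{equation}\label{w}
h(t)-h_0=\Delta w+\int_0^tf(u)\,ds,\qquad h=u=w_t\ \text{ a.e. on }\{w>0\}.
\end{equation}
The local maximum principle for subsolutions gives
\begin{equation}\label{uw}
u(t,x)\le C\sup_{B_1(x)}w(t,\cdot)\qquad\text{for }t\ge1.
\end{equation}

\begin{lem}\label{nondeg}
If $h_0=-L$ in $B_r(x)$ and $\sup_{B_r(x)}w(t,\cdot)<\min\{L/2,Lr^2/(4N)\}$, then $w(t,x)=0$.
\end{lem}
\begin{proof}
By \eqref{w}, $\Delta w\ge L-w\ge L/2$ in $\{w>0\}\cap B_r(x)$. Thus $w-\frac L{4N}|\cdot-x|^2$ is subharmonic in this set and nonpositive on its boundary.
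\end{proof}

The next result compares solutions whose initial enthalpies need not be ordered.

\begin{thm}\label{comp}
Let $h$ be a solution and $\bar h$ a supersolution on $[0,t_0]$, with $\bar u=\bar h^+$ continuous and nondecreasing in $t$. Put $\bar w=\int_0^t\bar u\,ds$. Let $O\subset\R^N$ be open, $\epsilon\ge0$, and let $\zeta\ge0$ be bounded and continuous, with
\[
\Delta\zeta+f'(\bar u(0,\cdot))\zeta\le\bar h(0,\cdot)-h_0+\epsilon\ \text{ in }O,\qquad w\le\bar w+\zeta\ \text{ on }[0,t_0]\times\partial O.
\]
Then $w\le\bar w+\zeta+\epsilon e^{C_0t}$ in $[0,t_0]\times O$, where $C_0=1+2\|\bar u\|_\infty$.
\end{thm}
\begin{proof}
Let $g=w-\bar w-\zeta$ and $M(t)=\sup_{[0,t]\times O}g^+$. Since $f$ is concave and $g(0)=-\zeta$,
\[
\int_0^t\big(f(u)-f(\bar u)\big)ds\le\int_0^t(1-2\bar u)g_s\,ds=(1-2\bar u(t))g(t)+f'(\bar u(0))\zeta+2\int_0^tg\,d_s\bar u .
\]
The measure $d_s\bar u$ is nonnegative. On $\{g>0\}$ we have $w>0$, so $h=w_t$ there, whereas $\bar h\le\bar w_t$ everywhere. Subtracting from \eqref{w} the corresponding inequality for $\bar h$, we obtain
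\[
g_t-\Delta g\le\epsilon+C_0M(t)\qquad\text{in }\{g>0\}\cap\big((0,t_0]\times O\big).
\]
The function $g$ is bounded and continuous, and nonpositive on the parabolic boundary. The maximum principle gives $M(t)\le\int_0^t(\epsilon+C_0M)ds$, and Gronwall's lemma concludes.
\end{proof}

We will use the fact that $1$ is the only bounded, nonnegative, nonzero solution of $\Delta v+f(v)=0$ in $\R^N$ \cite{AW}. If a solution $h$ is nondecreasing in $t$, then $\lim_{t\to\infty}u$ solves this equation. So $u\to1$ locally uniformly unless $u\equiv0$.

\begin{lem}\label{dich}
Assume \eqref{loc}. If $\lambda_1(\Omega(t_0))<1$ for some $t_0>0$, then $u\to1$ locally uniformly. Otherwise $\|u(t,\cdot)\|_\infty\to0$.
\end{lem}
\begin{proof}
In the first case take a smooth domain $O\Subset\Omega(t_0)$ with $\lambda_1(O)<1$. A small multiple of its principal eigenfunction, extended by $-L$, is a stationary subsolution below $h(t_0)$. The solution starting from it is nondecreasing and so tends to $1$. Also $\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le1$, by comparison with the ODE $u'=f(u)$.

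In the second case, testing \eqref{H} with $u(t)\in H^1_0(\Omega(t))$ gives $\frac12\frac d{dt}\int u^2\le-\int u^3$. Hence $\iint u^3<\infty$, and (F2) yields the uniform decay.
\end{proof}

\section{Spreading profile of a localized population}

Fix $R_0$ with $\lambda_1(B_{R_0})=1/2$, and let $\varphi$ be the principal eigenfunction of $B_{R_0}$ with maximum $1/4$. Given a measurable $V:\R^N\to[0,1]$ and $q\in\R^N$, let $h^q$ be the solution with datum $\varphi(\cdot-q)$ in $B_{R_0}(q)$ and $h_V$ elsewhere. This datum is a stationary subsolution. Hence $h^q$ is nondecreasing in $t$, and $h_V\le h^q<1$. Put $v^q=(h^q)^+$ and define the arrival time
\[
T_V(q,x):=\inf\{t\ge0:\ v^q(t,\cdot)\ge1/2\text{ in }B_{R_0}(x)\}.
\]
It is nonincreasing in $V$. At time $T_V(q,x)$ we have $h^q\ge h^x(0,\cdot)$, and so
\begin{equation}\label{tri}
T_V(q,x')\le T_V(q,x)+T_V(x,x').
\end{equation}
For $V\equiv0$, $v^q\to1$ uniformly in $B_{ct}(q)$ for each $c<c_*$ \cite{DG}. For every $V$, $v^q\le e^{2t-|x-q|+R_0}$. Consequently, uniformly in $V$, $q$ and $x$,
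\begin{gather}
\tfrac12|x-q|-C\le T_V(q,x)\le C_1(1+|x-q|),\qquad T_V(q,x)\le\frac{|x-q|}{c_*}+o(|x-q|),\label{lip}\\
v^q\big(T_V(q,x)+t,\,x+\cdot\,\big)\to1\quad\text{locally uniformly as }t\to\infty.\label{one}
\end{gather}
When $V$ is understood we write $v=v^0$ and $T(x)=T_V(0,x)$. In the rest of the paper $w=\int_0^tv\,ds$.

\begin{lem}\label{trig}
For each $\epsilon>0$ there is $t_\epsilon$, independent of $V$, such that $v(t,x)\ge\epsilon$ implies $T(x)\le t+t_\epsilon$.
\end{lem}
\begin{proof}
Otherwise there are $V_i,t_i,x_i$ with $v_i(t_i,x_i)\ge\epsilon$ and $T_i(x_i)>t_i+i$. Translate $(t_i+1,x_i)$ to the origin. Along a subsequence the enthalpies converge weakly, and by (F2) the $v_i$ converge locally uniformly. The limits $h_\infty,v_\infty$ are bounded and nondecreasing in $t$, solve $\partial_th_\infty=\Delta v_\infty+f(v_\infty)$, and $v_\infty(0,0)\ge\epsilon$. Thus $v_\infty\to1$ locally uniformly as $t\to\infty$. This contradicts $T_i(x_i)>t_i+i$ for large $i$.
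\end{proof}

\begin{lem}\label{speed}
If $V=V(y)$, there is $c(V)\in[c_*,2]$, nondecreasing in $V$, such that
\[
\frac1{c(V)}=\lim_{z\to\infty}\frac{T(0,z)}z=\inf_{z>0}\frac{T(0,z)}z,
\]
where $T(0,z)$ is the value of $T$ at $(y,z)=(0,z)$. If $V=1$ on a ball $B\subset\R^n$ with $\lambda_1(B)<1$, then $c(V)\ge2\sqrt{1-\lambda_1(B)}$. In particular $c(1)=2$.
\end{lem}
\begin{proof}
By \eqref{tri} and invariance in $z$, the function $z\mapsto T(0,z)$ is subadditive. Together with \eqref{lip} this gives the first statement. Let $0<c<2\sqrt{1-\lambda_1(B)}$, let $\phi$ be the principal eigenfunction of $B$, and put $\xi=z-ct$. For $l$ large and $\epsilon$ small, the function $\epsilon e^{-c\xi/2}\cos(\pi\xi/2l)\phi(y)$ on $B\times\{|\xi|<l\}$, extended by $h_V$, is a subsolution. Its initial value lies below $h^0$ at some large time. Lemma \ref{trig} then gives $c(V)\ge c$.
\end{proof}

Small densities acting for a long time can still move the free boundary. The next lemma shows that this does not happen far ahead of the front.

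\begin{lem}\label{creep}
For every $V$ and $\delta>0$, $\ \sup\{w(t,x):T(x)\ge(1+\delta)t\}\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
After renaming $\delta$, we may assume that $\delta\le1/4$ and $T(x_0)\ge(1+(7+C_1)\delta)t$, with $t$ large. By \eqref{lip}, $B:=B_{\delta t}(x_0)$ does not meet $B_{R_0}$. Fix $\sigma\in(0,1)$ so small that $\epsilon:=\frac12\sqrt{\delta\sigma}$ satisfies $\epsilon\delta\ge2\sigma$. For $0\le s\le t$ put
\[
a(s)=e^{-\sigma(\delta t+t-s)},\qquad O_s=\{x\in B:v(s,x)>a(s)\}.
\]

\noindent{\bf Step 1:} {\it $\lambda_1(O_s)\ge1-(1-\delta)\sigma$ for all $s\le t$.}

Suppose not. Then some smooth domain $O\Subset O_s$ has $\lambda_1(O)<1-(1-\delta)\sigma$. Let $\phi$ be its principal eigenfunction with $\max\phi=1$. For $s'\geq s$, the function $a(s)e^{(1-2\delta)\sigma(s'-s)}\phi$ is a subsolution in $O$, and hence lies below $v$, as long as its maximum is at most $\delta\sigma$. It reaches that value before the time $s+\frac{\delta t+t-s}{1-2\delta}\le(1+6\delta)t$. By Lemma \ref{trig}, \eqref{tri} and \eqref{lip},
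\[
T(x_0)\le(1+6\delta)t+t_{\delta\sigma}+C_1(1+\delta t).
\]
This is impossible for large $t$.

\smallskip\noindent{\bf Step 2:} {\it Energy estimate.}

Let $\xi=(e^{-\epsilon|x-x_0|}-e^{-\epsilon\delta t})^+$ and $\psi=\xi\,(v-a)^+$. Then $\psi(s)\in H_0^1(O_s)$ and $\psi(0)=0$. Test the equation of $v$ with $\xi\psi$. Using $a'\ge0$, $v\le1$ and $|\nabla\xi|\le\epsilon(\xi+e^{-\epsilon\delta t})$, we get, with $L^2$ norms,
\[
\frac12\frac d{ds}\|\psi\|^2\le-\|\nabla\psi\|^2+(1+2\epsilon^2)\|\psi\|^2+a\|\xi\|\|\psi\|+2\epsilon^2|B|e^{-2\epsilon\delta t}.
\]
For large $t$ the last term is at most $a(0)^2$. By Step 1, the right side is then at most $(1-\delta/4)\sigma\|\psi\|^2+Ca^2$, with $C$ independent of $t$. Since $a'=\sigma a$, it follows that $\|\psi(s)\|\le Ca(s)$. Hence $\|v(s,\cdot)\|_{L^2(B_1(x_0))}\le Ce^{-\sigma\delta t}$ for all $s\le t$. The local maximum principle gives $v(t,x_0)\le Ce^{-\sigma\delta t}$, and $w\le tv$.
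\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{dich} we may assume that $u\to1$ locally uniformly. Let $V$ and $V_\infty$ be the indicator functions of $\Omega_0$ and $\omega+X$. Define
\[
\tau(x):=\min_{q\in K}\Big(\frac{|q|}{c_\omega}+\frac{|x-q|}{c_*}\Big).
\]
Then $\W=\{\tau\le1\}$. The function $\tau$ is positively homogeneous and $c_*^{-1}$-Lipschitz, and $\tau(x)\ge|x|/2$. In Steps 1--3 we show that $T(x)=\tau(x)+o(|x|)$.

\smallskip\noindent{\bf Step 1:} {\it The upper bound for $T$.}

Let $e$ be as in (H)(b) and let $r>0$. By \eqref{one}, the solution for $V_\infty$ exceeds $3/4$ on $\overline B_{R_0}(re)$ at the time $t_r=T_{V_\infty}(0,re)+C$, with $C$ independent of $r$. By (F1) and (F2), $T_V(se,(s+r)e)\le t_r$ for all large $s$. Hence $\limsup_{s\to\infty}T(se)/s\le t_r/r$, and $t_r/r\to1/c_\omega$ as $r\to\infty$. Such directions $e$ are dense in $K$. So \eqref{tri} and \eqref{lip} give $T(x)\le\tau(x)+o(|x|)$, uniformly in the direction of $x$.

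\smallskip\noindent{\bf Step 2:} {\it The lower bound near $\Omega_0$.}

Let $O=\{x:\dist(x,\Omega_0\cup B_{R_0})>1\}$. We have $V\le V_\infty$ outside a ball. By \eqref{one}, the solution for $V_\infty$ exceeds, at some time, the initial datum of the solution for $V$. Hence $T(x)\ge T_{V_\infty}(0,x)-C$. By Lemma \ref{speed} and rotational symmetry in $X$, $T_{V_\infty}(0,q)\ge|q|/c_\omega$ for $q\in X$. Points $x\notin O$ are within $o(|x|)$ of $K$, and therefore
\begin{equation}\label{near}
T(x)\ge\tau(x)-o(|x|)\qquad\text{for }x\notin O.
\end{equation}

\noindent{\bf Step 3:} {\it The lower bound in $O$.}

Fix $\eta\in(0,1)$ and take $x_0\in O$ with $|x_0|$ large. Put
\[
t_0=\frac{1-\eta}{1+\eta}\tau(x_0),\qquad r(t)=\frac{N-1}{\eta c_*}+(1+\eta)c_*(t_0-t),\qquad\bar u=(1+\eta)U\big(r(t)-|x-x_0|\big)
\]
for $|x-x_0|>r(t)$ and $0\le t\le t_0$. There,
\[
\bar u_t-\Delta\bar u-f(\bar u)=(1+\eta)|U'|\Big(\eta c_*-\frac{N-1}{|x-x_0|}\Big)+\eta(1+\eta)U^2\ge0,
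\]
and \eqref{jump} holds with equality for $V=0$. So $\bar u$, extended by $-L$, is a supersolution that is nondecreasing in $t$. Also $\bar u\ge1$ for $|x-x_0|\ge r(t)+R$, with $R=R(\eta)$.

We claim that $v\le\bar u$ on $[0,t_0]\times\partial O$. Only points with $|x-x_0|\le r(t)+R$ need to be checked. For these, $|x|\le C|x_0|$ and $\tau(x)\ge t+\eta\tau(x_0)-C$. By \eqref{near}, \eqref{tri} and \eqref{lip}, $T\ge t+\frac\eta2\tau(x_0)$ in $B_1(x)$. Apply Lemma \ref{creep} at the later time $t+\frac\eta4\tau(x_0)$. It shows that $\sup_{B_1(x)}w(t,\cdot)$ is uniformly small when $|x_0|$ is large. By Lemma \ref{nondeg}, $w(t,x)=0$, and so $v(t,x)=0$. This proves the claim.

Theorem \ref{comp} with $\zeta=0$ and $\epsilon=0$ now gives $w(t_0,x_0)\le\bar w(t_0,x_0)=0$. Hence $T(x_0)\ge t_0$. Since $\eta$ is arbitrary, $T=\tau+o(|x|)$.

\smallskip\noindent{\bf Step 4:} {\it Passage from $v$ to $u$.}

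Let $h$ be the enthalpy of $u$ and $w_u=\int_0^tu\,ds$. For some $t_1$ we have $h(t_1)\ge h^0(0)$, so $u(t+t_1,\cdot)\ge v(t,\cdot)$. With \eqref{one} and $\limsup\|u(t,\cdot)\|_\infty\le1$, this proves the statements about $(1-\epsilon)t\W$.

Choose a ball outside which $u_0\le1/4$. Fix $\zeta\in C_c^\infty(\R^N)$ with $\zeta\ge0$, $\Delta\zeta\le1/2$, and $\zeta=2\|u_0\|_\infty$ on that ball. Let $\delta>0$, let $S$ be large, and put $t_2=2C_1\delta S$. By \eqref{lip} and \eqref{one}, $v(t_2,\cdot)\ge3/4$ in $B_{\delta S}\supset\operatorname{supp}\zeta$. In particular $f'(v(t_2,\cdot))\le-1/2$ there. Hence Theorem \ref{comp} applies in $\R^N$, with $\bar h=h^0(t_2+\cdot)$ and with $\epsilon_S=\sup_{|x|\ge\delta S}u_0$ in the role of $\epsilon$. It gives
\[
w_u(S,\cdot)\le w(S+t_2,\cdot)+\zeta+\epsilon_Se^{3S}.
\]
By \eqref{loc} the last term tends to $0$ as $S\to\infty$. Given $\epsilon>0$, take $\delta$ small. Lemma \ref{creep} and $T=\tau+o(|x|)$ then show that $w_u(S,\cdot)\to0$ uniformly outside $(1+\epsilon/2)S\W$. The remaining statements follow from \eqref{uw} and Lemma \ref{nondeg}.
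\end{proof}

\section{The speed along a corridor}

In this section $V=V(y)$, and convolutions are taken in $y$. For $s\le0$ put
\[
p=-U',\qquad\beta=f(U)/p,\qquad m=e^{c_*s}p^2,\qquad M=I+c_*L^2 .
\]
As $s\to-\infty$, $p$ and $1-U$ are comparable and decay exponentially. So $\beta$ and $m^{-1}\int_{-\infty}^sm$ are bounded. The equation for $U$ gives $m'/m=2\beta-c_*$ and $m(0)=c_*^2L^2$. Hence
\begin{equation}\label{const}
\int m=I=DM,\qquad m(0)=c_*(1-D)M,\qquad2\int m\beta=m(0)+c_*I=c_*M.
\end{equation}

Let $\rho$ be the probability density on $\R^n$ proportional to $(1+|y|^2)^{-(n+3)/2}$. For $\ell\geq1$ set $\rho_\ell=\ell^{-n}\rho(\cdot/\ell)$ and $V_\ell=\rho_\ell*V$. Then $|\nabla^i\rho_\ell|\le C_i\ell^{-i}\rho_\ell$ and $V_\ell\le C_\ell\|V\|_*$.

\begin{lem}\label{smooth}
Given $\eta>0$ and $\ell$, if $\|V\|_*$ is small enough, then for all $\phi\in C_c^\infty(\R^n)$,
\[
\int V\phi^2\le(1+\eta)\int V_\ell\phi^2+\eta\int|\nabla\phi|^2 .
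\]
In particular $\E(4V)\to0$ as $\|V\|_*\to0$.
\end{lem}
\begin{proof}
Let $\phi_r$ be the average of $\phi$ over balls of radius $r\le1$. Then $\|\phi-\phi_r\|_2\le r\|\nabla\phi\|_2$, and $|\nabla\phi_r|^2$ is bounded by the average of $|\nabla\phi|^2$. Since $V\le1$,
\[
\int V(y)|\phi(y)-\phi(y-\xi)|^2dy\le\big(6r^2+3|\xi|^2|B_r|^{-1}\|V\|_*\big)\|\nabla\phi\|_2^2.
\]
Now integrate $\phi(y)^2\le(1+\eta)\phi(y-\xi)^2+(1+\eta^{-1})|\phi(y)-\phi(y-\xi)|^2$ against $V(y)\rho_\ell(\xi)$. Since $\rho$ has a finite second moment, it suffices to choose first $r$ and then $\|V\|_*$ small.
\end{proof}

We prove Theorem \ref{T2} through two lemmas. The lower bound comes from an integral identity and needs no smallness.

\begin{lem}\label{lower}
There is $C=C(N,\mu)$ such that for all $V$, all $\ell\ge C$ and all $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_2=1$,
\[
c(V)-c_*\ge c_*(1-D)\int V_\ell\phi^2-\Big(\frac{2D^2}{c_*}+\frac C{\ell^2}\Big)\int|\nabla\phi|^2 .
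\]
\end{lem}
\begin{proof}
{\bf Step 1:} {\it The weights.}

In this proof we regard $p$ as a function of $u=U(s)\in[0,1)$. Define
\[
g(U(s))=e^{c_*s}p,\qquad j=\frac{gf}p,\qquad G(h)=\int_0^hg(\xi^+)\,d\xi,\qquad\Pi(u)=2\int_0^uj .
\]
Then $g'=-j/p$, so $g$ is decreasing and Lipschitz, and $g(0)=c_*L$. By \eqref{const},
\[
G(1)=I,\qquad\Pi(1)=c_*M,\qquad G(1)-G(h_V)=M\big(1-(1-D)V\big).
\]
Put $a=D/c_*$. The function $G-a\Pi$ vanishes at $0$ and at $1$, and its derivative is $O(g)$. Since $g$ decreases,
\[
G-a\Pi=b\,gf=b\,jp\quad\text{on }[0,1),\qquad\text{with $b=b(u)$ bounded.}
\]

Let $\theta=\rho_\ell*\phi^2>0$ and $\Phi=\rho_\ell*|\nabla\phi|^2$. By the Cauchy--Schwarz inequality and the bounds on $\rho_\ell$,
\[
|\nabla\theta|^2\le4\theta\Phi,\qquad|\Delta\theta|^2\le C\ell^{-2}\theta\Phi,\qquad|\nabla^i\theta|\le C\ell^{-i}\theta\quad(i=1,2).
\]
Therefore
\[
r(y,u):=a^2\frac{|\nabla\theta|^2}{\theta^2}-b(u)\frac{\Delta\theta}\theta
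\]
satisfies $|r|\le1/2$ for large $\ell$, and $\theta r^2\le C\ell^{-2}\Phi$. Define $\mathcal J(y,u)=2\int_0^uj(\xi)\sqrt{1-r(y,\xi)}\,d\xi$. Using $\sqrt{1-r}\ge1-r/2-r^2$, $\int\theta=1$ and $\int\Delta\theta=0$, we find
\begin{equation}\label{J}
\int\theta\,\mathcal J(y,1)\,dy\ge M\Big[c_*-\Big(\frac{2D^2}{c_*}+\frac C{\ell^2}\Big)\int|\nabla\phi|^2\Big].
\end{equation}

\noindent{\bf Step 2:} {\it A differential inequality.}

Let $Z$ be large. Let $\chi(z)\in[0,1]$ be smooth, supported in $[0,Z]$ and equal to $1$ on $[1,Z-1]$, with transition profiles independent of $Z$. Test the equation of $h^0$ with $g(v)\theta\chi$. Since $G'(h^0)=g(v)$, the chain rule gives
\[
\frac d{dt}\int G(h^0)\theta\chi=\int G(v)\theta\chi''+\int\chi\Big[G(v)\Delta\theta+\theta\frac jp\big(|\nabla v|^2+p^2\big)\Big],
\]
where $j$ and $p$ are evaluated at $v$. Write $G=a\Pi+b\,jp$ in the bracket, and integrate the term $a\Pi(v)\Delta\theta$ by parts in $y$. The bracket becomes
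\begin{align*}
\theta\frac jp|\nabla_yv|^2-2aj\,\nabla\theta\cdot\nabla_yv+b\,jp\,\Delta\theta+\theta\frac jp\big(v_z^2+p^2\big)
&\ge\theta\frac jp\big(v_z^2+p^2(1-r)\big)\\
&\ge-2\theta j\sqrt{1-r}\,v_z=-\theta\,\partial_z\big[\mathcal J(y,v)\big].
\end{align*}
Hence
\begin{equation}\label{ent}
\frac d{dt}\int G(h^0)\theta\chi\ge\int\theta\big[G(v)\chi''+\mathcal J(y,v)\chi'\big].
\end{equation}

\noindent{\bf Step 3:} {\it Conclusion.}

Fix $c>c(V)$ and integrate \eqref{ent} over $0<t<Z/c$. As $h_V\le h^0\le1$, the left side is at most $ZM\big(1-(1-D)\int V\theta\big)$. Fix $y$ and $\lambda\in(0,1)$, put $t=\lambda Z/c$, and let $Z\to\infty$. Then $v\to1$ for $z\in[0,1]$. By Lemmas \ref{trig} and \ref{speed}, $v\to0$ for $z\in[Z-1,Z]$. Dividing by $Z/c$ and using dominated convergence, we obtain
\[
cM\Big(1-(1-D)\int V\theta\Big)\ge\int\theta\,\mathcal J(y,1)\,dy.
\]
Let $c\downarrow c(V)$. The lemma follows from \eqref{J}, $c(V)\ge c_*$ and $\int V\theta=\int V_\ell\phi^2$.
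\end{proof}

For the upper bound we first smooth $V$ at a small scale, and then build a supersolution. Let
\[
\LL:=\Delta_y+\partial_s^2+(2\beta-c_*)\partial_s=\Delta_y+m^{-1}\partial_s(m\,\partial_s).
\]

\begin{lem}\label{upper}
Given $\eta\in(0,1)$, if $\|V\|_*$ is small enough, then $c(V)\le c_*+\E((1+\eta)^2V)$.
\end{lem}
\begin{proof}
Write $\E=\E((1+\eta)^2V)$ and $c=c_*+\E$. We will choose, in this order, a small $\nu>0$, a large $\ell$, a large $R$, and the bound on $\|V\|_*$. Constants may depend on $\eta$, $N$ and $\mu$; dependence on $\ell$ and $R$ is indicated.

\smallskip\noindent{\bf Step 1:} {\it Smoothing the medium.}

Let $\Phi_0$ be the radial solution of $\Delta\Phi_0+\Phi_0=0$ in $\R^n$ with $\Phi_0(0)=1$. For small $r$, let $\Gamma_r\ge0$ be the Green function of $-\Delta-1$ in $B_r$ with pole at $0$, extended by zero. Then $(\Delta+1)\Gamma_r+\delta_0$ is a uniform measure on $\partial B_r$. Testing with $\Phi_0$ shows that its mass is $1/\Phi_0(r)$. Averaging smoothly over small $r$, we obtain $\Gamma\ge0$ in $L^1$ and a radial $\gamma_1\ge0$ in $C_c^\infty$ with
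\[
(\Delta+1)\Gamma=\gamma_1-\delta_0,\qquad\int\gamma_1<1+\eta/2 .
\]
Put $\tilde V=\gamma_1*V$ and $\zeta=L\,\Gamma*V\ge0$. Then $\zeta$ is bounded and continuous, $\tilde V\le C\|V\|_*$, and
\begin{equation}\label{zeta}
\Delta\zeta+\zeta=h_{\tilde V}-h_V .
\end{equation}

\noindent{\bf Step 2:} {\it The shape of the front.}

Since $\E$ is the top of the spectrum, there is a positive $C^1$ solution $\phi$ of
\[
2D^2c_*^{-1}\Delta\phi+c_*(1-D)(1+\eta)^2V\phi=\E\phi\quad\text{in }\R^n
\]
(the Allegretto--Piepenbrink theorem \cite[Section C.8]{Si2}). As $\|V\|_*\to0$, we have $\E\to0$ by Lemma \ref{smooth}, and also $\|\nabla\log\phi\|_\infty\to0$. Indeed, by the Harnack inequality and $W^{2,q}$ estimates, normalized translates of $\phi$ subconverge in $C^1_{loc}$ to positive harmonic functions, which are constant. The function $\Psi_0=\frac{2D}{(1+\eta)c_*}\log\phi$ solves
\[
D\Delta\Psi_0+(1+\eta)\Big(\frac{c_*}2|\nabla\Psi_0|^2+c_*(1-D)V\Big)=\frac\E{1+\eta}.
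\]
Set
\[
\Psi=\rho_\ell*\Psi_0,\qquad P=|\nabla\Psi|^2,\qquad Q=\rho_\ell*|\nabla\Psi_0|^2\ge P,\qquad S=\E+Q+V_\ell .
\]
For fixed $\ell$, $\|S\|_\infty\to0$ as $\|V\|_*\to0$. Convolving the equation with $\rho_\ell$, we see that $\Delta\Psi$ is a linear combination of $\E$, $Q$ and $V_\ell$, and that
\begin{equation}\label{slack}
\E-D\Delta\Psi-\frac{c_*}2P-c_*(1-D)\Big(1+\frac\eta2\Big)V_\ell\ge\eta_0S,
\end{equation}
with $\eta_0>0$ independent of $\ell$. Moreover $|\nabla^{i+1}\Psi|\le C\ell^{-i}Q^{1/2}$ for $i\le2$. Therefore
\begin{equation}\label{slow}
|\nabla^iS|+|\nabla^iP|+|\nabla^i\Delta\Psi|\le C\ell^{-i}S\qquad(i=0,1,2).
\end{equation}

\noindent{\bf Step 3:} {\it The correctors.}

Choose a radial $\gamma_2\in C_c^\infty$ with $\int\gamma_2=\int\gamma_1$ and $0\le\gamma_2\le(1+\eta/2)\rho_\ell$. Let $\mathcal K$ be given by Proposition \ref{app} for $\gamma=\gamma_1-\gamma_2$. Define
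\[
F=\E-\nu S-\Delta\Psi-(c_*-\beta(s))P,\qquad\Theta_1=\mathcal K*V,\qquad\Theta_2=\int_0^s\frac1{m(s')}\int_{-\infty}^{s'}mF\,ds''ds' .
\]
Then $\LL\Theta_1=0$ and $\LL\Theta_2=F+\Delta_y\Theta_2$. By \eqref{slow} and Proposition \ref{app},
\begin{equation}\label{Th}
p\,|\Delta_y\Theta_2|\le C\ell^{-2}S,\qquad|\partial^\alpha\Theta_1|+|\partial^\alpha\Theta_2|\le C_\ell\,p^{-1/2}S\quad(|\alpha|\le2).
\end{equation}
Let $\chi$ be a fixed cutoff, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Put
\[
H(y,s)=\Psi(y)+\chi(s+R)(\Theta_1+\Theta_2).
\]
The derivatives of $H-\Psi$ up to second order are bounded by $C_{\ell,R}S$. At $s=0$ we have $H_s=\tilde V-\gamma_2*V+m(0)^{-1}\int mF$. So \eqref{const} and \eqref{slack} give
\begin{align*}
m(0)\Big(H_s-\tilde V-P+\frac\E{c_*}\Big)&=M\Big(\E-D\Delta\Psi-\frac{c_*}2P-c_*(1-D)\gamma_2*V\Big)-\nu IS\\
&\ge(M\eta_0-\nu I)S.
\end{align*}
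We fix $\nu\in(0,1)$, independent of $\ell$, so small that
\begin{equation}\label{bdry}
H_s-\tilde V-P+\E/c_*\ge2\nu S\qquad\text{at }s=0.
\end{equation}

\noindent{\bf Step 4:} {\it The supersolution.}

For small $\|V\|_*$ we have $J:=1+H_s\in[\frac12,2]$. The relation $z-ct=\sigma+H(y,\sigma)$ therefore defines a smooth function $\sigma(t,x)\le0$ on $\{z-ct\le H(y,0)\}$. Put
\[
u_1=U(\sigma),\qquad\bar u=(1+\nu S(y))\,u_1 .
\]
Both functions increase with $t$. Differentiating the relation gives $\sigma_z=1/J$, $\nabla_y\sigma=-\nabla_yH/J$, and
\[
J\Delta\sigma=-\Delta_yH-2\nabla_yH_s\cdot\nabla_y\sigma-H_{ss}|\nabla\sigma|^2.
\]
Since $U''=(c_*-\beta)p$ and $|\nabla_yH|^2=P+O_{\ell,R}(S^{3/2})$,
\begin{align*}
\partial_tu_1-\Delta u_1-f(u_1)&=p\Big[\frac cJ+\Delta\sigma-(c_*-\beta)\frac{1+|\nabla_yH|^2}{J^2}-\beta\Big]\\
&=p\big[\E-\LL H-(c_*-\beta)P\big]+O_{\ell,R}(S^{3/2}).
\end{align*}
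For $\sigma\ge-R$ the last bracket equals $\nu S-\Delta_y\Theta_2$. For $\sigma\le-R$ it is $O_\ell(p^{-1/2}S)$, uniformly in $R$, by \eqref{Th}. Next,
\begin{align*}
\bar u_t-\Delta\bar u-f(\bar u)={}&(1+\nu S)\big[\partial_tu_1-\Delta u_1-f(u_1)+\nu SU^2\big]\\
&-\nu U\Delta S-2\nu\nabla S\cdot\nabla_yu_1 .
\end{align*}
Combining these facts with \eqref{slow} and \eqref{Th}, we get
\[
\bar u_t-\Delta\bar u-f(\bar u)\ge S\Big[\nu\inf(p+U^2)-C\ell^{-2}-C_\ell\sup_{s\le-R}p^{1/2}-C_{\ell,R}S^{1/2}\Big].
\]
The infimum is positive. So the right side is nonnegative once $\ell$ is large, then $R$ is large, and then $\|V\|_*$ is small.

On $\{\sigma=0\}$ the normal velocity is $c\sigma_z/|\nabla\sigma|$, and $|\nabla\bar u|=(1+\nu S)c_*L|\nabla\sigma|$. Thus \eqref{jump} for the medium $\tilde V$ reads
\[
(1+\nu S)(1+|\nabla_yH|^2)\le(1+\E/c_*)(1-\tilde V)(1+H_s).
\]
Since $\tilde V\le C_\ell S$, \eqref{bdry} shows that the right side exceeds the left by at least $\nu S-C_{\ell,R}S^{3/2}$. This is nonnegative for small $\|V\|_*$. Hence $\bar u$, extended by $h_{\tilde V}$, is a supersolution $\bar h$.

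\smallskip\noindent{\bf Step 5:} {\it Comparison.}

Translate $\bar h$ in $z$ so that $\bar h(0,\cdot)\ge3/4$ in $B_{R_0}$. Then
\[
\bar h(0,\cdot)-h^0(0,\cdot)\ge h_{\tilde V}-h_V\quad\text{in }\R^N.
\]
Outside $B_{R_0}$ this holds because $\bar h\ge h_{\tilde V}$, and inside because $\varphi\le1/4$ and $L\tilde V\le1/2$. By \eqref{zeta} and $f'\le1$, Theorem \ref{comp} gives $w\le\bar w+\zeta$. On the axis $y=0$ we have $\bar w=0$ for $z\ge ct+z_0$, with some constant $z_0$, whereas $w\ge\frac12(t-T(0,z))$. Hence $T(0,z)\ge(z-z_0)/c-2\|\zeta\|_\infty$, and so $c(V)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After renaming $\eta$, the upper bound in (i) is Lemma \ref{upper}. For the lower bound, apply Lemma \ref{lower} with $\ell$ large and then Lemma \ref{smooth}. Given $\eta>0$, for small $\|V\|_*$ and all normalized $\phi$ we obtain
\[
c(V)-c_*\ge\frac{c_*(1-D)}{1+\eta}\int V\phi^2-(1+\eta)\frac{2D^2}{c_*}\int|\nabla\phi|^2.
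\]
Hence $c(V)-c_*\ge\E((1+\eta)^{-2}V)$, which proves (i).

Let $\delta$ correspond to $\eta=1/2$, and fix $\lambda\in(0,1)$ with $\lambda|B_1|\le\delta$. Then $c(V)\ge c(\lambda V)\ge c_*+\E(\lambda V/2)$. If $\|V\|_*\le\delta$, the upper bound in (ii) follows from (i). If $\|V\|_*>\delta$, a test function that is constant on a suitable unit ball shows that $\E(AV)\ge2\ge c(V)-c_*$ for some $A=A(N,\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By separation of variables, \eqref{E} may be computed in $\R^k$ with $V=\mathbf 1_\omega$. Let $e(t,\omega)$ be the top of the spectrum of $\Delta+t\mathbf 1_\omega$ in $\R^k$. Then
\[
\E(\lambda\mathbf 1_\omega)=\frac{2D^2}{c_*}\,e\Big(\lambda\frac{c_*^2(1-D)}{2D^2},\omega\Big),\qquad e(t,\varepsilon\omega_1)=\varepsilon^{-2}e(\varepsilon^2t,\omega_1).
\]
For $k\le2$, Simon \cite{Si1} proved that $e(t,\omega_1)>0$ for all $t>0$ and all bounded nonempty open $\omega_1$. He also showed that, as $t\to0$, $e(t,\omega_1)\sim t^2|\omega_1|^2/4$ if $k=1$, and $t\log e(t,\omega_1)\to-4\pi/|\omega_1|$ if $k=2$. With Theorem \ref{T2}, this gives (i).

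For $k\ge3$, $e(t,\omega)=0$ if and only if $t\int_\omega\phi^2\le\int|\nabla\phi|^2$ for all $\phi\in C_c^\infty$. By Maz'ya's theorem \cite[Chapter 2]{Ma}, this holds if $4t\,\mathcal C(\omega)\le1$ and fails if $t\,\mathcal C(\omega)>1$. The isocapacitary inequality gives $\mathcal C(\omega)\le C|\omega|^{2/k}$. Now apply Theorem \ref{T2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $V=\mathbf 1_{B_r}$ with $r>R_0+1$. Put $\lambda_1=\lambda_1(B_r)$, $\kappa=\sqrt{1-\lambda_1}$ and $\lambda=2\kappa^2\ge1$. By Lemma \ref{speed} it suffices to prove $c(V)\le2\kappa$. The datum of $h^0$ is symmetric and nonincreasing in $|y|$ and in $|z|$. By the reflection principle for the approximating equations, so are $v$ and $w$. We write them as functions of $(t,|y|,z)$.

\smallskip\noindent{\bf Step 1:} {\it The wall only produces quadratic terms.}

Fix $z\ge1$ and put $W=W(t)=w(t,r-1,z-1)$. We claim that
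\begin{equation}\label{wall}
w(t,r,z)\le25W^2/L .
\end{equation}
In the set $\{|y|>r-1,\ |z'-z|<1\}$ we have $w\le W$. So we may assume $W\le L/6$. In this set, by \eqref{w}, $\Delta w\ge-W$, and $\Delta w\ge L-W$ where $w>0$ and $|y|>r$. With $d=r-|y|$, let $b=b_0(d)+W(z'-z)^2$, where
\[
b_0(d)=\frac L4\Big(d+\frac{10W}L\Big)_+^2\quad(d\le0),\qquad b_0(d)=\frac{25W^2}L+5Wd-2Wd^2\quad(0\le d\le1).
\]
The function $b_0$ is $C^{1,1}$ and nondecreasing. Hence $\Delta b\le-2W$ for $|y|<r$, and $\Delta b\le L/2+2W\le L-W$ for $|y|>r$. Also $b\ge0$, and $b\ge W$ on the boundary of the set. The maximum principle gives $w\le b$, which proves \eqref{wall}.

Next,
\[
e^{-\lambda t}W^2+\lambda\int_0^te^{-\lambda s}W^2=2\int_0^te^{-\lambda s}WW'\le\frac\lambda2\int_0^te^{-\lambda s}W^2+\frac2\lambda\int_0^te^{-\lambda s}W'^2,
\]
so the left side is at most $4\int_0^te^{-\lambda s}W'^2$. An integration by parts and \eqref{wall} now yield
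\begin{equation}\label{wall2}
\int_0^te^{-\lambda s}v(s,r,z)\,ds\le\frac{100}L\int_0^te^{-\lambda s}v(s,r-1,z-1)^2ds .
\end{equation}

\noindent{\bf Step 2:} {\it An exponential moment.}

Let $\phi$ be the principal eigenfunction of $B_r$ with $\int\phi=1$, so that $\int_{\partial B_r}|\nabla\phi|=\lambda_1$. Put $A(t)=\int_{B_r\times\R}e^{\kappa z}\phi\,v$. This is finite because $v\le Ce^{5t-2|z|}$. In the corridor $h^0=v$, so Green's formula gives
\[
A'=\lambda A+\lambda_1\int_\R e^{\kappa z}v(t,r,z)\,dz-\int_{B_r\times\R}e^{\kappa z}\phi\,v^2 .
\]
For large $r$ we have $\int_{B_{r-1}}\phi\ge1/2$. The last integral is then at least $\frac12\int_\R e^{\kappa z}v(t,r-1,z)^2dz$. Multiply by $e^{-\lambda t}$ and integrate in time. The part of the wall term with $z\le1$ is bounded. By \eqref{wall2}, the part with $z\ge1$ is absorbed by the last term as soon as $100e\lambda_1/L\le1/2$, which holds for large $r$. Hence $A(t)\le Ce^{\lambda t}$. At $t=T(0,z)$ we have $A\ge e^{\kappa z}/C$. Therefore $c(V)\le\lambda/\kappa=2\kappa$.
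\end{proof}

\section{Appendix}

Here we solve the linear Neumann problem used in Lemma \ref{upper}. The notation is that of Section 4.

\begin{prop}\label{app}
Let $\gamma\in C_c^\infty(\R^n)$ be radial with $\int\gamma=0$. There is a smooth function $\mathcal K$ on $\R^n\times(-\infty,0]$ such that $\LL\mathcal K=0$, $\mathcal K_s(y,0)=\gamma(y)$, and
\[
|\partial^\alpha\mathcal K(y,s)|\le C(1+|y|)^{-n-3}p(s)^{-1/2}\qquad(|\alpha|\le2).
\]
\end{prop}
\begin{proof}
Let $\mathcal A=-m^{-1}\partial_s(m\,\partial_s)$ and $\Xi=(1+U/p)^{1/2}$. This weight is comparable to $p^{-1/2}$. For any function $\psi$,
\[
\mathcal A(\psi/p)=-p^{-1}\big(\psi''+c_*\psi'+f'(U)\psi\big).
\]
Taking $\psi=U$ gives $\mathcal A(\Xi^2)=U^2/p$, and therefore
\[
\frac{\mathcal A\Xi}\Xi=\frac{U^2}{2(p+U)}+\Big(\frac{\Xi'}\Xi\Big)^2\ge\kappa_0>0\qquad\text{on }(-\infty,0],
\]
because $\Xi'(0)=-1/2$. Let $\mathcal X$ be the space of continuous functions that are $O(\Xi)$, with the weighted supremum norm. For $\lambda\ge0$ and $F\in\mathcal X$, the problem $(\mathcal A+\lambda)Y=F$, $Y(0)=0$, has a solution of norm at most $\|F\|_{\mathcal X}/\kappa_0$. It is obtained by exhaustion, with $\Xi$ as a barrier. It is unique in $\mathcal X$, since $\Xi^2$ is a supersolution and $\Xi=o(\Xi^2)$ as $s\to-\infty$.

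Put $Y(\cdot,\lambda)=1-\lambda(\mathcal A+\lambda)^{-1}1$. Then $(\mathcal A+\lambda)Y=0$ and $Y(0,\lambda)=1$. By the resolvent identity, $Y$ is a smooth $\mathcal X$-valued function of $\lambda\in[0,\infty)$, and all its $\lambda$-derivatives grow at most polynomially. By the equation, the same holds for $Y_s$ and $Y_{ss}$. The maximum principle shows that $Y$ is positive and nonincreasing in $\lambda$.

Let $I(\lambda)=\int mY\,ds$. Integrating the equation gives $m(0)Y_s(0,\lambda)=\lambda I(\lambda)$. Thus $I(\lambda)$ is nonincreasing and $\lambda I(\lambda)$ is nondecreasing, so $I(\lambda)\ge I(1)/(1+\lambda)$.

Since $\gamma$ is radial with zero mean, $\gamma=-\Delta\psi$ for some $\psi\in C_c^\infty(\R^n)$. Define $\mathcal K$ through its Fourier transform in $y$:
\[
\widehat{\mathcal K}(\xi,s)=m(0)\,\widehat\psi(\xi)\,\frac{Y(s,|\xi|^2)}{I(|\xi|^2)} .
\]
Then $\LL\mathcal K=0$ and $\partial_s\widehat{\mathcal K}(\xi,0)=|\xi|^2\widehat\psi=\widehat\gamma$. The function $\widehat{\mathcal K}(\cdot,s)$ and its first two $s$-derivatives are Schwartz functions, and each of their seminorms is $O(\Xi(s))$. This gives the estimate.
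\end{proof}

\end{document}
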